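# A direct proof of semiclassical wave-packet splitting for a rough potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanassoulis and Paul showed that a quantum state concentrating at the top of the potential $-|x|^{1+\theta}$ can split between two classical trajectories. Their proof approximates the Wigner equation by a regularized Liouville equation. We prove the splitting directly, by applying Gronwall's inequality to one coherent state at a time. The proof needs no regularization and no smoothness of the initial profile. It also shows that two exponents are interchanged in the original statement, and it settles both versions. Separately, we obtain their general $L^2$ theorem, with a better rate, from one pointwise inequality.

## 1. Results

### Setting

We use the conventions of [AP]. Theorem numbers and quoted formulas refer to its arXiv version.

Let $0<\varepsilon<1$, $0<\theta<1$ and $\mathsf H=-\frac{\varepsilon^2}{2}\Delta+V$ on $L^2(\mathbb R^n)$. An unmarked norm is an $L^2$ norm. An operator with kernel $K$ has Wigner function
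$$W(x,k)=\int e^{-2\pi i y\cdot k}K\big(x+\tfrac{\varepsilon y}2,x-\tfrac{\varepsilon y}2\big)\,dy .$$
If $D_0$ has Wigner function $W_0^\varepsilon$, the solution $W^\varepsilon(t)$ of the Wigner equation is the Wigner function of $e^{-it\mathsf H/\varepsilon}D_0e^{it\mathsf H/\varepsilon}$.

The Lions–Paul space $\mathcal A\subset C_0(\mathbb R^{2n})$ is the completion of the Schwartz class in the norm
$$\|\phi\|_{\mathcal A}=\int\sup_x|\hat\phi(x,y)|\,dy\ \ge\ \|\phi\|_\infty,\qquad \hat\phi(x,y)=\int e^{-2\pi i y\cdot k}\phi(x,k)\,dk .$$
For a unit vector $u$, let $W[u]$ be the Wigner function of $|u\rangle\langle u|$. Then
$$\langle W[u],\phi\rangle=\iint\hat\phi(x,y)\,u\big(x+\tfrac{\varepsilon y}2\big)\,\overline{u\big(x-\tfrac{\varepsilon y}2\big)}\,dx\,dy,\qquad |\langle W[u],\phi\rangle|\le\|\phi\|_{\mathcal A},\tag{1}$$
where the bound follows from Cauchy–Schwarz in $x$.

### The splitting theorem

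Let $n=1$ and
$$V(x)=-|x|^{1+\theta}\beta(x),\qquad \beta\in C_c^\infty(\mathbb R;\mathbb R),\quad \beta=1\text{ on }[-1,1].\tag{2}$$
Put
$$\nu=\frac2{1-\theta},\qquad T_*=\frac{\sqrt2}{1-\theta},\qquad c_0=T_*^{-\nu}=\Big(\frac{(1-\theta)^2}{2}\Big)^{1/(1-\theta)}.$$
Two classical trajectories leave the origin at time $0$. In the variables $(x,k)$, where the momentum is $2\pi k$, they are
$$Z^\pm(t)=\pm\Big(c_0t^\nu,\ \frac{c_0\nu}{2\pi}t^{\nu-1}\Big),\qquad 0\le t\le T_* .$$

**Theorem A.** *Let $V$ be given by (2), and let $w$ be any probability density on $\mathbb R^2$. Let $a=a_\varepsilon$ and $b=b_\varepsilon$ be positive and tend to $0$. Put $s=a^{(1+\theta)/2}+b$, and assume that*
$$s^2\log(1/\varepsilon)\to\infty,\qquad a^{(1+\theta)/2}/s\to\alpha\in[0,1].$$
*Take the initial datum*
$$W_0^\varepsilon=\Big[\frac1{ab}\,w\Big(\frac xa,\frac kb\Big)\Big]*G_\varepsilon,\qquad G_\varepsilon(x,k)=\frac2\varepsilon\, e^{-2\pi(x^2+k^2)/\varepsilon}.$$
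*Then for every $T<T_*$ and $\phi\in\mathcal A$, uniformly for $t\in[0,T]$,*
$$\langle W^\varepsilon(t),\phi\rangle\longrightarrow c_+\phi(Z^+(t))+c_-\phi(Z^-(t)),\qquad c_\pm=\int_{\pm\Gamma>0}w\,dx\,dk,$$
*where*
$$\Gamma(x,k)=\alpha\,\operatorname{sgn}(x)|x|^{(1+\theta)/2}+(1-\alpha)\sqrt2\,\pi k .$$

**Relation to [AP, Theorem 2.1].** That theorem assumes in addition that $w\in H^2\cap L^\infty$ is supported in the unit disc. It asserts the convergence for some $T>0$, with $c_\pm=\int_{\pm x>0}w$. Its statement and its proof use different scales. With $\lambda=\log(1/\varepsilon)$, Theorem A gives the following.

| Scales | $a$ | $b$ | $\alpha$ | $c_\pm$ |
|---|---|---|---|---|
| used in the proof ([AP], §4.1 and Lemma 5.3) | $\lambda^{-(1-\theta)/15}$ | $\lambda^{-(1+\theta)/6}$ | $1$ | $\int_{\pm x>0}w$ |
| printed in the statement | $\lambda^{-(1+\theta)/6}$ | $\lambda^{-(1-\theta)/15}$ | $0$ | $\int_{\pm k>0}w$ |

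The values of $\alpha$ follow from $\frac{1-\theta^2}{30}<\frac{1+\theta}6$ and $\frac{(1+\theta)^2}{12}>\frac{1-\theta}{15}$. In both rows $s^2\ge\lambda^{-2/15}$ for $\lambda\ge1$, so $s^2\lambda\to\infty$. The same conclusions hold if $\lambda$ tends to infinity more slowly.

The first row is the theorem of [AP] as intended. The second row shows that the printed formula is false as it stands: for $w$ supported in $\{x>0,\ k<0\}$, all the mass goes left. Either the exponents or the weights must be changed, and Theorem A proves both repairs. The exponent in $c_0$ is also misprinted in [AP], as $1-\theta$. Newton's equation forces the value above.

### The general $L^2$ theorem

In any dimension, let $\tilde V=V*(2/\varepsilon^\gamma)^{n/2}e^{-2\pi|x|^2/\varepsilon^\gamma}$ with $\gamma>0$, and consider
$$\partial_t\rho+2\pi k\cdot\nabla_x\rho-\tfrac1{2\pi}\nabla\tilde V\cdot\nabla_k\rho=0.\tag{3}$$

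**Theorem B.** *Suppose that $V\in C^1(\mathbb R^n;\mathbb R)$ satisfies*
$$|\nabla V(x+h)-\nabla V(x)|\le M(|h|^\theta+|h|)\quad\text{for all }x,h.\tag{4}$$
*Let $W_0^\varepsilon\in L^2$, and let $\rho_1$ solve (3) with datum $W_0^\varepsilon$. Let $\rho\in L^1([0,T];H^2)$ solve (3) with any $L^2$ datum. Then for $0\le t\le T$,*
$$\|W^\varepsilon(t)-\rho_1(t)\|\le2\|W_0^\varepsilon-\rho(0)\|+C\varepsilon^{\mu}\int_0^t\|\rho(t')\|_{H^2}\,dt',\qquad \mu=\theta\min(1,\gamma/2),$$
*where $C$ depends only on $n$ and $M$.*

This contains [AP, Theorem 2.2]. Its hypothesis on $V$ implies (4), as we check in §3. Its other hypotheses are $\gamma>\frac2{1+\theta}$, $\|W_0^\varepsilon-\rho(0)\|=o(\|W^\varepsilon_0\|)$, and $\sup_{[0,T]}\|\rho\|_{H^2}=O(\varepsilon^{-\delta}\|W_0^\varepsilon\|)$ with $0<\delta<\frac\theta{2+\theta}$. Its conclusion is the bound
$$O\big(\varepsilon^\kappa\|W_0^\varepsilon\|+\|W_0^\varepsilon-\rho(0)\|\big),\qquad \kappa=\min\Big\{\gamma\tfrac{1+\theta}2-1,\ \tfrac\theta{2+\theta}-\delta\Big\}.$$
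For such $\gamma$ we have $\mu>\frac\theta{1+\theta}$. Theorem B therefore gives this bound with the strictly larger exponent $\mu-\delta$.

### Previous work and what is new

The example (2) is due to Lions and Paul [LP, Remarque IV.3], who reached a single branch by a diagonal extraction.

The proof of splitting in [AP] mollifies the potential, introduces an intermediate Wigner equation, and removes a strip from the initial datum. It then propagates $H^2$ bounds for the Liouville equation and converts an $L^2$ estimate into a weak one.

The simplest later version of this method that I know is [AP2], which treats a two-dimensional ridge and allows $\theta=0$. It avoids mollifying $V$, but still removes a strip, propagates $H^2$ bounds, and compares six evolutions. For $V=-|x|$, Chabu [Ch] obtains splitting and crossing by constructing approximate wave packets.

The new contribution is the proof in §2, which uses none of these constructions and does not use Theorem B. The point is that the quantum spread about a classical trajectory is controlled by a Lipschitz bound with *one endpoint on that trajectory*. The wave function may overlap the singularity, and the trajectory may cross it. This also gives arbitrary $L^1$ profiles and the selection rule $\Gamma$. In §4 we extend the result from logarithmic scales to small powers of $\varepsilon$.

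The ingredients have precedents:

- Following coherent states along trajectories goes back to Hepp [He].
- Gronwall estimates for their spread, with Lipschitz or smoother forces, appear in Golse–Paul [GP] and Cotler–Hernández [CH].
- One-endpoint Lipschitz bounds are used for classical flows in [CC, BCD].
- The Fourier representation in §3 is standard, and is used for similar comparisons in [AP2, CLS]. The only addition there is that one pointwise bound handles both the quantum error and the mollification error.

## 2. Proof of Theorem A

Write $F=-V'$ and $\mathsf p=-i\varepsilon\partial_x$. A *trajectory* is a solution of $\dot X=P$, $\dot P=F(X)$. There is a constant $L$ such that
$$|F(x)-F(X)|\le L|X|^{\theta-1}|x-X|\qquad\text{for all }x\in\mathbb R,\ X\ne0.\tag{5}$$
Indeed, if $|x-X|\le|X|/2$, use the mean value theorem and $|F'(\xi)|\le C|\xi|^{\theta-1}$. Otherwise use the $\theta$-Hölder continuity of $F$ and $|x-X|^{\theta-1}\le(|X|/2)^{\theta-1}$.

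For a unit vector $u$ and a point $(X,P)$, define the *spread*
$$N=\|(x-X)u\|+\|(\mathsf p-P)u\| .$$

**Lemma 1 (growth of the spread).** *Let $u(t)=e^{-it\mathsf H/\varepsilon}u_0$, with $u_0$ a Schwartz function of norm one. Let $(X,P)$ be a trajectory with $|X|^{\theta-1}\in L^1(0,T)$. Then for $0\le t\le T$, the spread of $u(t)$ about $(X(t),P(t))$ satisfies*
$$N(t)\le N(0)\exp\Big(t+L\int_0^t|X|^{\theta-1}\Big).$$

*Proof.* Put $f=(x-X)u$ and $g=(\mathsf p-P)u$. Both are continuous in time with values in $L^2$. This is because the free Schrödinger group is strongly continuous on $\{v\in H^1:xv\in L^2\}$, and multiplication by $V$ is a bounded perturbation on that space.

Since $\frac i\varepsilon[\mathsf H,x]=\mathsf p$ and $\frac i\varepsilon[\mathsf H,\mathsf p]=F(x)$, we have, in distributions,
$$\big(\partial_t+\tfrac i\varepsilon\mathsf H\big)f=g,\qquad \big(\partial_t+\tfrac i\varepsilon\mathsf H\big)g=\big(F(x)-F(X)\big)u .$$
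Duhamel's formula, unitarity and (5) give
$$\|f(t)\|\le\|f(0)\|+\int_0^t\|g\|,\qquad \|g(t)\|\le\|g(0)\|+L\int_0^t|X|^{\theta-1}\|f\|.\tag{6}$$
Add these inequalities and apply Gronwall's lemma. ∎

**Lemma 2 (small spread gives a point mass).** *Fix $\phi\in\mathcal A$. Then $\langle W[u],\phi\rangle-\phi(X,P/2\pi)\to0$ as $N\to0$, uniformly in $u,X,P,\varepsilon$.*

*Proof.* The translate $u(\cdot\pm\varepsilon y/2)=e^{\pm iy\mathsf p/2}u$ differs from $e^{\pm iyP/2}u$ by at most $|y|N/2$ in $L^2$. So the product of translates in (1) differs from $e^{iyP}|u|^2$ by at most $\min(2,|y|N)$ in $L^1(dx)$. By Fourier inversion in $y$,
$$\Big|\langle W[u],\phi\rangle-\int\phi(x,P/2\pi)\,|u(x)|^2dx\Big|\le\int\sup_x|\hat\phi(x,y)|\,\min(2,|y|N)\,dy .$$
The right side tends to $0$ by dominated convergence. By Chebyshev's inequality, $|u|^2dx$ gives mass at most $N$ to $\{|x-X|>\sqrt N\}$. Uniform continuity of $\phi$ finishes the proof. ∎

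For a point $(q,p)$ with energy $E=p^2/2-|q|^{1+\theta}\neq0$, define its *side* to be $\operatorname{sgn}p$ if $E>0$, and $\operatorname{sgn}q$ if $E<0$.

**Lemma 3 (classical motion).** *Fix $T<T_*$. Let $(q,p)\to(0,0)$ through points of nonzero energy and fixed side $\sigma$. Eventually there is a trajectory starting at $(q,p)$ such that*
$$(X,P/2\pi)\to Z^\sigma\ \text{ uniformly on }[0,T],\qquad \int_0^T|X|^{\theta-1}dt\le\frac{C_\theta}{|E|}.$$

*Proof.* First omit the cutoff $\beta$. The force is continuous and sublinear, so there is a solution for all real times. It satisfies $P^2=2(E+|X|^{1+\theta})$.

- If $E>0$, then $|P|\ge\sqrt{2E}$. So $X$ is monotone and vanishes at exactly one time $t_0$. Put $m=0$.
- If $E<0$, then $|X|\ge m:=|E|^{1/(1+\theta)}$ and $|X|''\ge(1+\theta)m^\theta$. So $|X|$ has a unique minimum, at a time $t_0$. There $P=0$ and $|X|=m$.

In both cases $X$ and $P$ have sign $\sigma$ for $t>t_0$. Separation of variables gives
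$$|t-t_0|=\tau_E\big(|X(t)|-m\big),\qquad \tau_E(r)=\int_0^r\frac{d\xi}{\sqrt{2\big(E+(m+\xi)^{1+\theta}\big)}}.\tag{7}$$

Since $E+(m+\xi)^{1+\theta}\ge\xi^{1+\theta}$, we have $\tau_E(r)\le\tau_0(r):=T_*r^{1/\nu}$. In particular $|t_0|\le\tau_0(|q|)\to0$. By dominated convergence, $\tau_E\to\tau_0$ pointwise. These functions are increasing bijections of $[0,\infty)$, so their inverses converge locally uniformly. Hence
$$|X(t)|=m+\tau_E^{-1}(|t-t_0|)\to c_0t^\nu\quad\text{uniformly on }[0,T].$$
Conservation of energy then gives $|P(t)|\to c_0\nu t^{\nu-1}$ uniformly. Together with the signs and $t_0\to0$, this proves the convergence to $Z^\sigma$. As $c_0T^\nu<1$, eventually $|X|<1$ on $[0,T]$, so the cutoff plays no role.

Finally, if $E<0$ the integral is at most $T_*m^{\theta-1}=T_*|E|^{-(1-\theta)/(1+\theta)}$. If $E>0$ it is at most $(2E)^{-1/2}\int_{-1}^1|x|^{\theta-1}dx$. Both are at most $C_\theta/|E|$ when $|E|\le1$. ∎

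**Proof of Theorem A.** The coherent state
$$\psi_{q,p}(x)=(2/\varepsilon)^{1/4}e^{-\pi(x-q)^2/\varepsilon+ipx/\varepsilon}$$
has Wigner function $G_\varepsilon(x-q,\,k-p/2\pi)$. Its spread about $(q,p)$ is $\sqrt{\varepsilon/4\pi}+\sqrt{\pi\varepsilon}\le3\sqrt\varepsilon$.

For $z=(x_0,k_0)$, put $(q,p)=(ax_0,2\pi bk_0)$ and $u_z(t)=e^{-it\mathsf H/\varepsilon}\psi_{q,p}$. The initial operator is $\int w(z)\,|u_z(0)\rangle\langle u_z(0)|\,dz$, so by linearity
$$\langle W^\varepsilon(t),\phi\rangle=\int w(z)\,\langle W[u_z(t)],\phi\rangle\,dz.\tag{8}$$

The energy of $(q,p)$ satisfies
$$E/s^2\longrightarrow 2\pi^2(1-\alpha)^2k_0^2-\alpha^2|x_0|^{1+\theta}.$$
This limit is nonzero for almost every $z$. Fix such a $z$. The limit is the difference of the squares of the two terms of $\Gamma(z)$. So for small $\varepsilon$ the side of $(q,p)$ is the sign of the term of larger modulus, which is $\sigma=\operatorname{sgn}\Gamma(z)$.

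Moreover $1/|E|=O(s^{-2})=o(\log(1/\varepsilon))$. By Lemmas 1 and 3,
$$\sup_{[0,T]}N\le3\sqrt\varepsilon\,e^{T+LC_\theta/|E|}=\varepsilon^{1/2-o(1)}\to0.\tag{9}$$
By Lemmas 2 and 3, $\langle W[u_z(t)],\phi\rangle\to\phi(Z^\sigma(t))$ uniformly on $[0,T]$. The bound in (1) allows dominated convergence in (8), which proves the theorem. ∎

## 3. Proof of Theorem B

By (4), $\nabla\tilde V$ is smooth and globally Lipschitz for each $\varepsilon$. Thus (3) is transport by a measure-preserving flow, and it conserves all $L^p$ norms.

Write $\check\rho(x,y)=\int e^{2\pi ik\cdot y}\rho(x,k)\,dk$. Under this unitary map, the Wigner equation and (3) become
$$i\partial_t\check W^\varepsilon=\mathcal L\check W^\varepsilon,\qquad i\partial_t\check\rho=\mathcal L\check\rho-Q\check\rho,$$
where
$$\mathcal L=-\nabla_x\cdot\nabla_y+\frac{V(x+\frac{\varepsilon y}2)-V(x-\frac{\varepsilon y}2)}{\varepsilon},\qquad Q(x,y)=y\cdot\int_{-1/2}^{1/2}\big(\nabla V(x+\xi\varepsilon y)-\nabla\tilde V(x)\big)\,d\xi .$$
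Averaging (4) against the Gaussian gives $|\nabla V-\nabla\tilde V|\le C\varepsilon^{\gamma\theta/2}$. Using (4) again,
$$|Q|\le C|y|\big(|\varepsilon y|^\theta+|\varepsilon y|+\varepsilon^{\gamma\theta/2}\big)\le C\varepsilon^\mu(1+|y|^2).$$
By Plancherel's theorem, $\|Q\check\rho\|\le C\varepsilon^\mu\|\rho\|_{H^2}$. Duhamel's formula for the unitary group $e^{-it\mathcal L}$ now gives
$$\|W^\varepsilon(t)-\rho(t)\|\le\|W_0^\varepsilon-\rho(0)\|+C\varepsilon^\mu\int_0^t\|\rho\|_{H^2}.\tag{10}$$
Since $\|\rho_1(t)-\rho(t)\|=\|W_0^\varepsilon-\rho(0)\|$, the theorem follows.

It remains to justify Duhamel's formula when $V$ is unbounded. By (4), $V$ is continuous and $V\ge-C(1+|x|^2)$. Hence $\mathsf H$ is essentially self-adjoint on $C_c^\infty$ [RS, Theorem X.38 and its corollary]. In the variables $x\pm\varepsilon y/2$ we have $\mathcal L=\varepsilon^{-1}(\mathsf H\otimes1-1\otimes\mathsf H)$, so $\mathcal L$ is also essentially self-adjoint on $C_c^\infty$ [RS, Theorem VIII.33]. The distributional equation for $\check\rho\in C([0,T];L^2)$ can therefore be tested against every vector in the domain of $\mathcal L$. This yields Duhamel's formula. ∎

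**The hypothesis of [AP] implies (4).** Assumption 1 of [AP] gives, for $R\ge1$,
$$\int_{|S|<R}|S|^2|\widehat V(S)|\,dS\le CR^{1-\theta},\qquad\int_{|S|>R}|S||\widehat V(S)|\,dS\le CR^{-\theta}.$$
Therefore
$$|\nabla V(x+h)-\nabla V(x)|\le2\pi\int|S||\widehat V(S)|\min(2,2\pi|S||h|)\,dS\le C\big(|h|R^{1-\theta}+R^{-\theta}\big).$$
Take $R=\max(1,1/|h|)$.

**The weak estimate.** For completeness we deduce the remaining general result of [AP], by the same cutoff argument as theirs. Suppose $D_0\ge0$ has trace $1$, so that $\|W^\varepsilon(t)\|_{\mathcal A'}\le1$ by (1). Let $\varrho$ be either $\rho$ or $\rho_1$, with $\varrho(0)\in L^1$. Let $d>0$ be a bound for $\|W^\varepsilon-\varrho\|$ on $[0,T]$, as supplied by (10) or Theorem B.

Let $0\le\chi\le1$ be a smooth cutoff, equal to $1$ on the unit ball and supported in the ball of radius $2$. Put $\chi_*(z)=\chi(d^{1/2n}z)$. Its support has volume at most $(4\pi)^n/(n!\,d)$. Apply Cauchy–Schwarz to $\chi_*\phi$, and the $\mathcal A'$ and $L^1$ bounds to $(1-\chi_*)\phi$. For $0\le t\le T$ this gives
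$$|\langle W^\varepsilon(t)-\varrho(t),\phi\rangle|\le\frac{2^n\pi^{n/2}}{\sqrt{n!}}\sqrt d\,\|\phi\|_{\mathcal A}+\big(1+\|\varrho(0)\|_{L^1}\big)\|(1-\chi_*)\phi\|_{\mathcal A}.$$
If $d\to0$ and $\|\varrho(0)\|_{L^1}$ stays bounded, then $W^\varepsilon(t)-\varrho(t)\to0$ weak-$*$ in $\mathcal A'$, because $\mathcal A\cap L^2$ is dense in $\mathcal A$.

These are Theorem 2.3 and Corollary 2.4 of [AP], with three corrections that the proof there also requires. Time is restricted to $[0,T]$, the square-root term carries the factor $\|\phi\|_{\mathcal A}$, and the $L^1$ norm is that of the solution being compared.

## 4. A complement: power-law concentration

This section is not needed for the results of [AP].

**Proposition C.** *There is $\eta>0$, depending only on $V$, such that Theorem A holds with the condition $s^2\log(1/\varepsilon)\to\infty$ replaced by $s\ge\varepsilon^\eta$.*

*Proof.* Only (9) needs to be improved. The inequalities (6) hold from any starting time. So for a constant $\ell>0$, the quantity $N_\ell=\ell^{-1}\|f\|+\|g\|$ grows on a time interval $I$ by at most the factor
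$$\exp\Big(\frac{|I|}{\ell}+L\ell\int_I|X|^{\theta-1}\Big).\tag{11}$$

Take the trajectory of Lemma 3, with $|E|\le1/2$, and put $r=|E|^{1/(1+\theta)}$. Cut $[0,T]$ at $t_0$ and at the times when $|X|=2r,4r,8r,\dots$. This gives $O(\log(1/|E|))$ intervals. On each interval $I$, let $R$ be the least of these levels that bounds $|X|$, and take $\ell=R^{(1-\theta)/2}$.

By (7), $|I|\le\tau_0(R)=T_*\ell$. There are two cases.

- If $|X|\ge R/2$ on $I$, then $\int_I|X|^{\theta-1}\le2R^{\theta-1}|I|\le C/\ell$.
- Otherwise $E>0$ and $R=2r$. Then $\int_I|X|^{\theta-1}\le(2E)^{-1/2}R^\theta/\theta\le C/\ell$.

So (11) is bounded by a constant depending only on $V$. Consecutive values of $\ell$ differ by a factor at most $2$, and all lie in $[\,|E|,2\,]$. Multiplying over the intervals gives $\sup_{[0,T]}N\le3\sqrt\varepsilon\,|E|^{-J}$ for some $J=J(V)>0$.

For almost every $z$ there is $c(z)>0$ such that eventually $|E|\ge c(z)s^2\ge c(z)\varepsilon^{2\eta}$. Thus the spread tends to $0$ whenever $\eta<1/(4J)$. ∎
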